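\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{example}[equation]{Example}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{a}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgtilde}{\widetilde{\fg}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Sym}{\mathrm{Sym}_\rho}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}

\title{A Short Proof of Lau's Theorem on\\
Bosonic and Fermionic Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

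\begin{document}
\maketitle

\begin{small}
\noindent
{\bf Abstract.} M.~Lau showed that a module over any Lie algebra $\fg$ gives
rise to actions of a central extension of $\fg$ on bosonic and fermionic Fock
space, with an explicit 2-cocycle. We obtain the action and the cocycle together
from one finite calculation on the vacuum vector. The proof needs no completed
algebra, no basis of Fock space, and no irreducibility theorem. It is valid over
every field.
\end{small}

\section{Introduction}

Many infinite-dimensional Lie algebras act on Fock space by quadratic expressions
in creation and annihilation operators. I.B.~Frenkel \cite{Fr} and V.G.~Kac and
D.H.~Peterson \cite{KP} found fermionic actions of this kind for affine algebras.
A.J.~Feingold and Frenkel \cite{FF} treated bosons alongside fermions, and Y.~Gao
\cite{G} carried the method over to matrices with entries in a quantum torus.
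M.~Lau \cite{L} then derived the type $A$ constructions from a single theorem.
Its input is any Lie algebra $\fg$, any $\fg$-module $W$, and a partition of a
basis of $W$ subject to a one-sided finiteness condition. Its conclusion
\cite[Theorems 4.1, 4.3, 4.4]{L} is that the normally ordered quadratic series
$f_x$, $x\in\fg$, represent a central extension of $\fg$ whose cocycle is an
explicit finite sum of products of matrix coefficients.

Results of this type are usually proved in one of two ways. For matrices with
finitely many nonzero diagonals, one computes the brackets of normally ordered
matrix units and passes to sums that are finite on each vector (see \cite{KR}, or
\cite{Ti} for a recent account). In Lau's generality the series need not be
finite on each vector (Example \ref{row}). The other way is to show that
$[f_x,f_y]-f_{[x,y]}$ commutes with the Weyl or Clifford algebra, to deduce from
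irreducibility or uniqueness of the vacuum that it is a scalar, and then to find
the scalar as a vacuum expectation value. This method is familiar from second
quantization in Hilbert space, for which see \cite{Lu}, \cite{CR}, and the survey
\cite[\S2.3]{CL}. Lau's proof, the only earlier one we know in full generality,
is an algebraic form of it. It constructs an associative completion of the
algebra, computes the action of annihilators on all monomials, obtains a basis
and a uniqueness theorem for the vacuum in a restricted Fock space, and finally
evaluates the cocycle.

Our proof does not first show that $[f_x,f_y]-f_{[x,y]}$ is a scalar. We write
$f_x$ as a derivation plus one finite quadratic element. A single use of the
Leibniz rule then expresses $([f_x,f_y]-f_{[x,y]})v_0$, where $v_0$ is the
vacuum, as the cocycle term plus a finite remainder
$\sum_\gamma w_\gamma\mu_\gamma v_0$. The remainder never has to be computed,
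because applying the annihilator $w_\gamma^*$ gives $\mu_\gamma v_0=0$. The
argument consists of Proposition \ref{exist} and Theorem \ref{bracket}, and the
only structural fact about Fock space that we need is that it is nonzero.

The setting and the theorem are Lau's, and our opening use of the Jacobi identity
is the same as his. Describing $f_x$ by its commutators with the generators and a
condition on the vacuum is standard \cite{CL}. Splitting an operator into a part
of finite rank and a part preserving a given subspace goes back to J.~Tate
\cite{Ta}, and underlies the treatment of the Tate extension by A.~Beilinson and
V.~Drinfeld \cite{BD}. Our contribution is to combine these ideas with the
remainder argument above. No result from these works is assumed.

Lau's Fock space also depends on an auxiliary basis of a dual module. For some
choices of that basis, the rule by which \cite{L} makes $f_x$ act is
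inconsistent. Our proof applies whenever the rule is consistent, and the basis
can always be chosen so that it is. The Appendix gives an example of the problem
and supplies the representation for the remaining bases.

\section{Bosonic and Fermionic Realizations}

Let $\K$ be a field, and let $\rho=-1$ (bosons) or $\rho=1$ (fermions). In
characteristic 2 we take $\rho=-1$. Put $\{a,b\}_\rho=ab+\rho ba$. We write
$\Sym$ for the symmetric algebra if $\rho=-1$ and for the exterior algebra if
$\rho=1$.

Let $\fg$ be a Lie algebra over $\K$, and let $W$ be a $\fg$-module with basis
$\B=\{w_i\mid i\in\I\}$ and coordinate functionals $w_i^*$. Write
$x.w_j=\sum_i x_i^jw_i$. The dual $W^*$ is a $\fg$-module under
$(x.\lambda)(w)=-\lambda(x.w)$, and $W'$ denotes the submodule generated by the
$w_i^*$.

\begin{definition}[\cite{L}]
A {\bf realization} consists of $\B$, a basis $\B'$ of $W'$ containing every
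$w_i^*$, and a subset $\J\subseteq\I$ with the following property: for each
$x\in\fg$, the vector $x.w_\alpha$ lies in
$S=\mathrm{Span}_\K\{w_j\mid j\in\J\}$ for all but finitely many $\alpha\in\J$.
\end{definition}

Fix a realization. {\it Throughout, $i,j$ range over $\I$, the index $\alpha$
ranges over $\J$, and $\gamma,\eta$ range over $\I\setminus\J$.}

Let $\A$ be the quotient of the tensor algebra of $W\oplus W'$ by the relations
\begin{equation}\label{rel}
\{w,w'\}_\rho=\{\lambda,\mu\}_\rho=0,\qquad \{\lambda,w\}_\rho=\lambda(w)
\end{equation}
for $w,w'\in W$ and $\lambda,\mu\in W'$. Since the pairing of $W'$ with $W$ is
$\fg$-invariant, the action of $x\in\fg$ on $W\oplus W'$ extends to a derivation
$a\mapsto x.a$ of $\A$. The identity $[ab,u]=a\{b,u\}_\rho-\rho\{a,u\}_\rho b$
gives the ordinary commutators
\begin{equation}\label{quad}
[w\lambda,w']=\lambda(w')\,w,\qquad [w\lambda,\mu]=-\mu(w)\,\lambda.
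\end{equation}

By the definition of a realization, only finitely many of the coefficients
$x_\gamma^\alpha$ are nonzero. We may therefore set
\begin{equation}\label{qx}
q_x=\sum_{\alpha,\gamma}x_\gamma^\alpha\,w_\gamma w_\alpha^*\ \in\A.
\end{equation}
By (\ref{quad}), $q_x$ commutes with every $w_\gamma$ and every $w_\alpha^*$.
Hence
\begin{equation}\label{qq}
q_xq_y=q_yq_x\qquad(x,y\in\fg).
\end{equation}

\section{Fock Space}

Let $S^\perp=\{\lambda\in W'\mid\lambda(S)=0\}$, let $N$ be the span of
$\B'\cap S^\perp$, and put $L=S\oplus N$. The {\it Fock space} is the left
$\A$-module
$$V=\A/\A L,$$
and its {\it vacuum} $v_0$ is the class of $1$. Equivalently, $V$ is induced from
the trivial module of the subalgebra generated by $L$, as in \cite{L}. Since
$w_\gamma^*$ and $w_\alpha$ belong to $L$, we have
\begin{equation}\label{vac}
w_\gamma^*v_0=0,\qquad w_\alpha v_0=0,\qquad
w_\alpha w_j^*v_0=\rho\,\delta_{\alpha,j}\,v_0.
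\end{equation}
For completeness, we recall the usual model showing that $V$ does not collapse.

\begin{lemma}\label{nonzero}
$V\neq0$.
\end{lemma}

\proof Let $T=\mathrm{Span}_\K\{w_\gamma\}$ and $M=\Sym(T\oplus S^*)$. A
functional $\phi$ on $T$ or on $S^*$, extended by zero on the other summand,
defines a derivation $\partial_\phi$ of $M$ (an odd derivation if $\rho=1$). Let
$w_\gamma$ act on $M$ by multiplication, $w_\alpha$ by $\rho\,\partial_{w_\alpha}$,
and $\lambda\in W'$ by $\partial_{\lambda|_T}$ plus multiplication by
$\lambda|_S$. The relations (\ref{rel}) hold because
$\{\partial_\phi,m\}_\rho=\phi(m)$ and
$\{\partial_\phi,\partial_\psi\}_\rho=\{m,m'\}_\rho=0$ for $m,m'\in T\oplus S^*$.
As $L$ kills $1\in M$, there is an $\A$-module map $V\to M$ sending $v_0$ to
$1$.\qed

The operator attached to $x\in\fg$ in \cite{L} is the series
\begin{equation}\label{series}
\sum_{j}\sum_i x_i^j\,\no{w_iw_j^*},\qquad\text{where}\quad
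\no{w_iw_j^*}=
\begin{cases}
-\rho\,w_j^*w_i&\text{if }i=j\in\J,\\
w_iw_j^*&\text{otherwise.}
\end{cases}
\end{equation}
It is applied to $av_0$ by commuting it past $a$ and then evaluating on $v_0$.
Normal ordering changes each monomial only by a constant. So by (\ref{quad}), the
termwise commutator with $w\in W$ is $x.w$, and the one with $\mu\in W'$ is
$\sum_j(x.\mu)(w_j)w_j^*$, that is, the functional $x.\mu$. By (\ref{vac}),
$\no{w_iw_j^*}$ kills $v_0$ unless $i\notin\J$ and $j\in\J$. The action of the
series is thus the linear operator $f_x$ on $V$ specified by the rule
\begin{equation}\label{rule}
[f_x,u]=x.u\quad(u\in W\oplus W'),\qquad f_xv_0=q_xv_0.
\end{equation}
From now on we use only this rule.\footnote{If the $w_j^*$ span $W'$, each
generator commutes with all but finitely many terms of the series. Induction on
the length of a monomial $a$ then shows that (\ref{series}) is a finite sum on
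$av_0$, equal to $f_xav_0$.} It implies
\begin{equation}\label{explicit}
f_x\,av_0=(x.a)v_0+aq_xv_0\qquad(a\in\A),
\end{equation}
so the operators $f_x$, if they exist, are unique and depend linearly on $x$.

Call $\B'$ {\it adapted} if $N=S^\perp$. This is automatic when the $w_j^*$ span
$W'$. An adapted basis exists for every $\B$ and $\J$: extend the $w_\gamma^*$ to
a basis of $S^\perp$, adjoin the $w_\alpha^*$, which are independent modulo
$S^\perp$, and extend to a basis of $W'$.

\begin{proposition}\label{exist}
If $\B'$ is adapted, then an operator $f_x$ satisfying {\rm(\ref{rule})} exists
for every $x\in\fg$.
\end{proposition}

\proof Consider the derivation $d(a)=x.a-[q_x,a]$ of $\A$. By (\ref{quad}), it
maps $W$ to $W$ and $W'$ to $W'$, it satisfies $(d\lambda)(w)=-\lambda(dw)$, and
$$d(w_\alpha)=x.w_\alpha-\sum_\gamma x_\gamma^\alpha w_\gamma\ \in S.$$
Thus $d$ preserves $S$, hence $S^\perp=N$, hence $\A L$. The induced operator
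$\bar d$ on $V$ kills $v_0$ and satisfies $[\bar d,u]=x.u-[q_x,u]$. Take
$f_x=\bar d+q_x$.\qed

\section{Central Extensions}

For $x,y\in\fg$, define
\begin{equation}\label{cocycle}
c(x,y)=\sum_{\alpha\in\J,\ \gamma\in\I\setminus\J}
\big(x_\alpha^\gamma\,y_\gamma^\alpha-y_\alpha^\gamma\,x_\gamma^\alpha\big).
\end{equation}
This sum is finite for the same reason as (\ref{qx}). After renaming the indices
in its second half, it is the formula of \cite[Theorem 4.4]{L}.

\begin{theorem}\label{bracket}
For any realization, operators $f_x$ $(x\in\fg)$ satisfying {\rm(\ref{rule})}
obey
$$[f_x,f_y]=f_{[x,y]}+\rho\,c(x,y).$$
\end{theorem}

\proof Put $\Omega=[f_x,f_y]-f_{[x,y]}-\rho\,c(x,y)$. For $u\in W\oplus W'$, the
Jacobi identity gives $[\Omega,u]=x.(y.u)-y.(x.u)-[x,y].u=0$. So $\Omega$
commutes with $\A$, and since $V=\A v_0$ it is enough to prove that
$\Omega v_0=0$.

Let $P\subseteq V$ be the space of finite sums
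$\sum_\gamma w_\gamma\mu_\gamma v_0$ with $\mu_\gamma\in W'$. By
(\ref{explicit}) with $a=q_y$,
$$f_xf_yv_0=\sum_{\alpha,\gamma}y_\gamma^\alpha
\Big((x.w_\gamma)w_\alpha^*+w_\gamma(x.w_\alpha^*)\Big)v_0+q_yq_xv_0.$$
The vectors $w_\gamma(x.w_\alpha^*)v_0$ lie in $P$. In
$(x.w_\gamma)w_\alpha^*v_0=\sum_ix_i^\gamma w_iw_\alpha^*v_0$, the terms with
$i\notin\J$ lie in $P$, and by (\ref{vac}) the others add up to
$\rho\,x_\alpha^\gamma v_0$. Hence
$$f_xf_yv_0\equiv
\rho\sum_{\alpha,\gamma}x_\alpha^\gamma y_\gamma^\alpha\,v_0+q_yq_xv_0
\pmod P.$$
Interchange $x$ and $y$ and subtract. The last terms cancel by (\ref{qq}), and
$f_{[x,y]}v_0=q_{[x,y]}v_0\in P$. Therefore $\Omega v_0\in P$, say
$$\Omega v_0=\sum_\gamma w_\gamma\mu_\gamma v_0.$$

Now let $\eta\in\I\setminus\J$. The element $w_\eta^*$ kills $v_0$, commutes with
$\Omega$, and satisfies
$[w_\eta^*,w_\gamma\mu_\gamma]=\delta_{\eta,\gamma}\,\mu_\gamma$ by (\ref{quad}).
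Thus
$$0=\Omega w_\eta^*v_0=w_\eta^*\Omega v_0=\mu_\eta v_0.$$
This holds for every $\eta$, so $\Omega v_0=0$.\qed

\begin{corollary}\label{ext}
For any realization, $c$ is a 2-cocycle on $\fg$. Thus
$\fgtilde=\fg\oplus\K\bc$, with $\bc$ central and
$[x,y]^\sim=[x,y]+c(x,y)\bc$, is a central extension of $\fg$.
\end{corollary}

\proof The form $c$ is bilinear and alternating. It does not depend on $\B'$, so
we may take $\B'$ adapted and use the operators of Proposition \ref{exist}.
Summing over cyclic permutations of $x,y,z$ and applying Theorem \ref{bracket}
twice gives
$$0=\sum[f_x,[f_y,f_z]]=\sum f_{[x,[y,z]]}+\rho\sum c(x,[y,z])
=\rho\sum c(x,[y,z]).$$
Since $V\neq0$, the scalar on the right is zero.\qed

\begin{theorem}[Lau]\label{main}
For any realization, $V$ is a $\fgtilde$-module on which $\bc$ acts as $\rho$ and
each $x\in\fg$ acts as $f_x$.
\end{theorem}

\proof When the operators (\ref{rule}) exist, and in particular for every adapted
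basis, the assignment is linear and sends $[x,y]^\sim$ to
$f_{[x,y]}+\rho\,c(x,y)=[f_x,f_y]$. When (\ref{rule}) has no solution for some
$x$, the symbols $f_x$ need a new meaning. Proposition \ref{copies} below writes
$V$ as a direct sum of copies of the adapted Fock space, compatibly with every
term of (\ref{series}). We let $f_x$ act on each copy, and the adapted case
applies.\qed

\section{Examples}

The first example checks the normalization against \cite[\S6]{L}. The second
shows why the series (\ref{series}) cannot in general be summed term by term.

\begin{example}[Virasoro algebra]\rm
Let $L_m=-t^{m+1}\frac{d}{dt}$ act on $W=\K[t,t^{-1}]$, with $w_j=t^j$ and
$\J=\{0,1,2,\ldots\}$. Then $(L_m)_i^j=-j\,\delta_{i,j+m}$. By (\ref{cocycle}),
$c(L_m,L_n)=0$ unless $m+n=0$, and for $m\geq0$,
$$c(L_m,L_{-m})=\sum_{\alpha=0}^{m-1}\alpha(\alpha-m)=\frac{m-m^3}{6}.$$
\end{example}

\begin{example}[A matrix with an infinite row]\label{row}\rm
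Let $W=\K[t]$, $w_j=t^j$, $\J=\I$, and $\fg=\mathfrak{gl}(W)$. Here $S^\perp=0$,
so every $\B'$ is adapted. Let $x$ send $p(t)$ to the constant polynomial $p(1)$.
The $j$th term of (\ref{series}) sends $w_0^*v_0$ to $-w_j^*v_0$, which is
nonzero for every $j$. Formula (\ref{explicit}) gives
$f_xw_0^*v_0=-\sigma v_0$, where $\sigma\in W'$ is evaluation at $1$.
\end{example}

\section{Appendix: Bases That Are Not Adapted}

Let $\B'$ be arbitrary, and let $V^\circ=\A/\A(S\oplus S^\perp)$ be the Fock
space of an adapted basis, with vacuum $v_0^\circ$. Choose decompositions
$S^\perp=N\oplus R$ and $W'=C\oplus S^\perp$ such that $C$ contains every
$w_\alpha^*$.

\begin{proposition}\label{copies}
There is a linear isomorphism $\Phi:V\to\Sym(R)\otimes V^\circ$ under which each
operator $\no{w_iw_j^*}$ becomes $1\otimes\no{w_iw_j^*}$. It sends $\mu v_0$ to
$\mu\otimes v_0^\circ$ for $\mu\in R$.
\end{proposition}

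\proof Let $\pi:W\oplus W'\to R$ be the projection along $W\oplus C\oplus N$, and
let $\epsilon$ act on the degree $n$ part of $\Sym(R)$ as $(-\rho)^n$. The
operators $\pi(u)\otimes1+\epsilon\otimes u$ satisfy (\ref{rel}), and they kill
$1\otimes v_0^\circ$ when $u\in L$. They therefore define an $\A$-module structure
on $\Sym(R)\otimes V^\circ$ and an $\A$-module map $\Phi$ with
$\Phi(v_0)=1\otimes v_0^\circ$. The assertion about $\no{w_iw_j^*}$ holds because
$\pi(w_i)=\pi(w_j^*)=0$ and $\epsilon^2=1$.

Let $T$ and $M$ be as in Lemma \ref{nonzero}. Fix ordered bases of $T\oplus C$
and of $R$, and let $m$ and $r$ run over the ordered monomials in these two
bases, without repeated factors if $\rho=1$. By (\ref{rel}), the vectors $mrv_0$
span $V$ and the vectors $mv_0^\circ$ span $V^\circ$. The latter are independent:
restriction embeds $C$ in $S^*$, and the image of $mv_0^\circ$ in $M$ is the
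corresponding monomial plus terms of lower degree. Since $R$ kills $v_0^\circ$,
we have $\Phi(rv_0)=r\otimes v_0^\circ$ and
$\Phi(mrv_0)=\pm\,r\otimes mv_0^\circ$. So $\Phi$ maps a spanning family
bijectively onto a basis.\qed

\begin{example}[An inconsistent case of the rule]\rm
Let $\I=\{0,1,2,\ldots\}$, $\J=\{0\}$, and $\fg=\K x$, where $x.w_0=0$ and
$x.w_n=w_1$ for $n\geq1$. The functional $\sigma=-x.w_1^*$ is $0$ on $w_0$ and
$1$ on every other $w_n$, and $W'$ is spanned by $\sigma$ and the $w_i^*$. Take
$\B'=\{w_i^*\mid i\in\I\}\cup\{\sigma+w_0^*\}$. Then we may choose $R=\K\sigma$,
so $\sigma v_0\neq0$ by Proposition \ref{copies}. But $q_x=0$ and $w_1^*v_0=0$,
so (\ref{rule}) would force $\sigma v_0=-[f_x,w_1^*]v_0=0$. Replacing
$\sigma+w_0^*$ by $\sigma$ makes the basis adapted and removes the contradiction.
\end{example}

\end{document}
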